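\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[On the asymptotic homomorphism property of a MASA]
{On the asymptotic homomorphism property of a MASA in a II$_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a MASA in a separable II$_1$ factor $M$, with normalizing algebra $N$. Chifan proved that $A\subseteq N\subseteq M$ has the relative weak asymptotic homomorphism property. We show that this property is witnessed by the whole sequence of powers of one Haar unitary generating $A$, and that the same unitary works for products of every length. On any prescribed countable set the first-order errors can be made $s$-summable for all $s>2$, but in general not for $s=2$. In particular, every singular MASA in $M$ has the asymptotic homomorphism property of Sinclair and Smith. The first-order results extend to arbitrary diffuse subalgebras and to Popa's intertwining criterion.
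\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, $M$ is a II$_1$ factor with trace $\tau$ which is \emph{separable}, meaning that its predual is separable, and $A$ is a maximal abelian $*$-subalgebra (MASA) of $M$. All subalgebras are unital. For a von Neumann subalgebra $B$ we write $\cU(B)$ for its unitary group, $E_B$ for the trace-preserving expectation onto it, and $M\ominus B$ for $\ker E_B$. The unit ball of a space $X$ is $(X)_1$. We put $\cN_M(A)=\{v\in\cU(M):vAv^*=A\}$ and call $\cN_M(A)''$ the \emph{normalizing algebra} of $A$. In the terminology of Dixmier \cite{Di}, $A$ is \emph{regular} if this algebra is $M$ and \emph{singular} if it is $A$.

We compare three conditions, each stronger than the one before it.

\begin{definition}\label{def}
Let $B\subseteq N\subseteq M$ be tracial von Neumann algebras. For $u\in\cU(B)$, $k=(k_1,\dots,k_n)\in\mathbb Z^n$ and $x_0,\dots,x_n\in M$, put
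\begin{align*}
R^u_k(x_0,\dots,x_n)={}&E_B(x_0u^{k_1}x_1\cdots u^{k_n}x_n)\\
&-E_B\big(E_N(x_0)u^{k_1}E_N(x_1)\cdots u^{k_n}E_N(x_n)\big).
\end{align*}
The triple has
\begin{enumerate}
\item the \emph{relative weak asymptotic homomorphism property} (relative WAHP) if for every finite $F\subset M$ and $\varepsilon>0$ some $u\in\cU(B)$ satisfies $\|R^u_1(x,y)\|_2<\varepsilon$ for all $x,y\in F$;
\item the \emph{relative AHP} if a single $u\in\cU(B)$ satisfies $\|R^u_k(x,y)\|_2\to0$ as $|k|\to\infty$, for all $x,y\in M$;
\item the \emph{relative AHP of all orders} if a single $u\in\cU(B)$ satisfies
\[
\|R^u_k(x_0,\dots,x_n)\|_2\to0\quad\text{as}\quad\min_{1\le i\le j\le n}|k_i+\dots+k_j|\to\infty,
\]
for all $n\ge1$ and all $x_0,\dots,x_n\in M$.
\end{enumerate}
The word ``relative'' is dropped when $N=B$.
\end{definition}

Chifan \cite{Ch} proved that $A\subseteq\cN_M(A)''\subseteq M$ always satisfies (1). Our main result, Theorem \ref{main}, is that it always satisfies (3), with $u$ a Haar unitary generating $A$ and with an optimal summability estimate when $n=1$.

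The AHP was introduced by Sinclair and Smith \cite{SS1} as a sufficient condition for singularity. The WAHP appeared in \cite{RSS}, and was shown in \cite{SSWW} to be equivalent to singularity. Since then Chifan's theorem has been improved in two directions. Fang, Gao and Smith \cite{FGS} characterized the relative WAHP for arbitrary triples by means of one-sided quasi-normalizers. Mukherjee \cite{Mu} and Cameron, Fang and Mukherjee \cite[Theorems 3.2 and 3.7]{CFM} showed that for every Haar generator $v$ of $A$ and every $x\perp\cN_M(A)''$, the numbers $\|E_A(xv^kx^*)\|_2$ tend to $0$ in Ces\`aro mean, and hence along a subsequence.

In \cite[Remark 3.8]{CFM} the last result is compared with the AHP, and the authors suspect that it may be the best of its kind that holds in general. Theorem \ref{main} shows that for a well-chosen generator no subsequence is needed. It also provides the multivariable property with equal exponents which was formulated in \cite[Remark 4.8]{SS1}, and observed there for the generator MASAs of free group factors.

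\begin{corollary}
A MASA $A$ in a separable II$_1$ factor $M$ is singular if and only if it has the AHP. In that case some Haar generator $u$ of $A$ satisfies
\[
\lim_{|k|\to\infty}\|E_A(x_0u^kx_1\cdots u^kx_n)-E_A(x_0)\cdots E_A(x_n)u^{nk}\|_2=0
\]
for all $n\ge 1$ and all $x_0,\dots,x_n\in M$.
\end{corollary}

The first-order part of the construction does not need a MASA of $M$. It strengthens the theorem of \cite{FGS} and Popa's intertwining criterion \cite{Po2} as follows.

\begin{theorem}
Let $M$ be a separable tracial von Neumann algebra with von Neumann subalgebras $B\subseteq N$ and $Q$.
\begin{enumerate}
\item If $B$ is diffuse, the relative WAHP and the relative AHP are equivalent for $B\subseteq N\subseteq M$.
\item $B\not\prec_MQ$ if and only if there is $u\in\cU(B)$ such that $\|E_Q(xu^ky)\|_2\to0$ as $|k|\to\infty$, for all $x,y\in M$.
\end{enumerate}
\end{theorem}

For long products the closest earlier work is due to Popa. By \cite[Theorem 0.2]{Po3}, if $A$ is singular then $A^\omega$ contains a diffuse subalgebra which is free, relative to $A^\omega$, from a given countable subset of $M^\omega\ominus A^\omega$. In \cite{Po4} he uses approximate independence iteratively to construct coarse, and also multiply mixing, hyperfinite subfactors. In our setting the MASA is given and arbitrary, and $u$ must generate all of it. Since $A$ need not be mixing, the estimates cannot hold for all weakly null sequences in $W^*(u)$, and we have to use a special feature of the sequence $u^k$.

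The proof takes Chifan's theorem as an input and borrows three ideas from Popa: the refinement of partitions from \cite{Po1}, the inductive construction from \cite{Po4}, and the incremental patching from \cite{Po3}, of which Lemma \ref{SD} is a randomized form. We build an isomorphism $L^\infty(\mathbb T)\to A$ by alternating two kinds of steps. Random steps make words small in a seminorm which vanishes exactly on $M\ominus\cN_M(A)''$. Deterministic steps make the map surjective. The main point is that the deterministic steps can be taken along Thue--Morse signs. By an estimate going back to Gelfond \cite{Ge}, these are almost orthogonal to all characters at once, so they hardly affect the powers of $u$.

Section 2 contains the proof of Theorem \ref{main}. Section 3 derives the two statements above (Corollaries \ref{sing}, \ref{fgs} and \ref{popa}) and shows that the exponent and the separability hypothesis cannot be improved (Proposition \ref{sharp}).

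\section{An asymptotic formula for the normalizing algebra of a MASA in a II$_1$ factor}

A \emph{partition} is a finite set $\cP$ of nonzero projections with sum $1$, and we put $E_\cP(x)=\sum_{p\in\cP}pxp$. On the $L^2$-space of a trace, the maps $E_\cP$ are orthogonal projections which decrease under refinement. The partitions in an abelian algebra $A$ are directed by refinement, and $\lim_\cP$ refers to this net. We use the following known facts.

\begin{proposition}\label{known}\mbox{}
\begin{enumerate}
\item[a.] \textup{(\cite[Chapter 4]{SS2})} For tracial von Neumann algebras $Q\subseteq M$, the basic construction $\langle M,e_Q\rangle$ has a normal faithful semifinite trace with $\Tr(xe_Qy)=\tau(xy)$, and $Me_QM$ has dense span in its $L^2$-space. Moreover $e_Qxe_Q=E_Q(x)e_Q$, so for $b,x,y,y'\in M$,
\begin{equation}\label{tr}
\Tr\big(b^*(x^*e_Qx)b\,(ye_Qy'^*)\big)=\tau\big(E_Q(xby)E_Q(xby')^*\big).
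\end{equation}
\item[b.] \textup{(\cite{Po1})} If $A\subset M$ is a MASA, then $\lim_\cP\|E_\cP(x)-E_A(x)\|_2=0$ for all $x\in M$.
\item[c.] \textup{(\cite[Theorem 2.4]{Ch})} If $A$ is a MASA in a separable II$_1$ factor $M$, then $A\subseteq\cN_M(A)''\subseteq M$ has the relative WAHP.
\end{enumerate}
\end{proposition}

Here is the main theorem.

\begin{theorem}\label{main}
Let $A$ be a MASA in a separable II$_1$ factor $M$, let $N=\cN_M(A)''$, and let $X\subset M$ be countable. There is a Haar unitary $u$ generating $A$ with the following properties.
\begin{enumerate}
\item[(i)] For all $n\ge1$ and all $x_0,\dots,x_n\in M$,
\[
\big\|E_A(x_0u^{k_1}x_1\cdots u^{k_n}x_n)-E_A\big(E_N(x_0)u^{k_1}\cdots u^{k_n}E_N(x_n)\big)\big\|_2\to0
\]
as $\min_{i\le j}|k_i+\dots+k_j|\to\infty$.
\item[(ii)] If $n\ge2$, $x_0,x_n\in M$ and $x_1,\dots,x_{n-1}\in M\ominus N$, then
\[
\|E_A(x_0u^{k_1}x_1\cdots u^{k_n}x_n)\|_2\to0\quad\text{as}\quad\min_i|k_i|\to\infty.
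\]
\item[(iii)] For all $x,y\in X$ and all $s>2$,
\[
\sum_{k\in\mathbb Z}\big\|E_A(xu^ky)-E_A(E_N(x)u^kE_N(y))\big\|_2^s<\infty.
\]
\end{enumerate}
Such unitaries are dense, in operator norm, among the Haar unitaries of $A$.
\end{theorem}

By \cite[Corollary 3.2]{Ch}, no smaller intermediate algebra can take the place of $N$. We prepare the proof with several lemmas.

For von Neumann subalgebras $B,Q$ of a tracial algebra $M$, let $\cW(B,Q)$ be the set of $x\in M$ such that
\[
\inf_{w\in\cU(B)}\ \max_{y\in F}\|E_Q(xwy)\|_2=0\quad\text{for every finite }F\subset M.
\]
If $B\subseteq N\subseteq M$ has the relative WAHP, then $M\ominus N\subseteq\cW(B,B)$. The first lemma adapts an argument of Popa \cite{Po1}; compare \cite[Corollary F.14]{BO}.

\begin{lemma}\label{pinch}
Let $B,Q$ be von Neumann subalgebras of a separable tracial von Neumann algebra $M$. There is a MASA $A$ of $B$ such that, along the partitions in $A$,
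\begin{equation}\label{pin}
\lim_\cP\|E_\cP(x^*e_Qx)\|_{2,\Tr}=0
\end{equation}
for every $x\in\cW(B,Q)$.
\end{lemma}

\begin{proof}
Let $1-f$ be the supremum of the projections of finite trace in $B'\cap\langle M,e_Q\rangle$. Then $H=fL^2(\langle M,e_Q\rangle)f$ is a separable $B$-bimodule.

Let $x\in\cW(B,Q)$ and $\xi=x^*e_Qx$. By \eqref{tr}, $0$ is in the weak closure of $\{w^*\xi w:w\in\cU(B)\}$. If $g\in B'\cap\langle M,e_Q\rangle$ is a projection of finite trace, then $\Tr(w^*\xi wg)=\Tr(\xi g)$ for all $w$, so $\Tr(\xi g)=0$. As $\xi\ge0$, this gives $\xi g=0$. Hence $\xi\in H$.

\emph{Claim: if $p\in B$ is a projection and $\eta\in pHp$ commutes with $pBp$, then $\eta=0$.}

Let $c$ be the central projection of $B$ on which the center-valued trace of $p$ is at least $1/n$. By comparison of projections there are $v_1,\dots,v_n\in cBp$ with $\sum v_iv_i^*=c$. Put $\tilde\eta=\sum v_i\eta v_i^*\in H$. For $b\in B$,
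\[
b\tilde\eta=\sum_{i,l}v_l(v_l^*bv_i)\eta v_i^*=\sum_{i,l}v_l\eta(v_l^*bv_i)v_i^*=\tilde\eta b.
\]
The spectral projections of $|\tilde\eta|$ for $[t,\infty)$, $t>0$, therefore commute with $B$. They have finite trace and lie under $f$, so they vanish. Thus $0=p\tilde\eta p=\eta c$. Letting $n\to\infty$ proves the Claim.

Now let $\xi\in H$, let $\cP$ be a partition in $B$, and suppose that $\eta=E_\cP(\xi)\ne0$. By the Claim, the vector of least norm in the closed convex hull of $\{w\eta w^*:w\in\cU(\bigoplus_{p\in\cP}pBp)\}$ is zero. Hence one of these $w$ satisfies $\|w\eta w^*-\eta\|>\|\eta\|$, with norms taken in $H$, and we may assume that $w$ has finite spectrum. Let $\cP'$ be generated by $\cP$ and the spectral projections of $w$. Since $w$ commutes with $E_{\cP'}(\eta)$, we have $\|\eta-E_{\cP'}(\eta)\|\ge\frac12\|\eta\|$, and so
\[
\|E_{\cP'}(\xi)\|^2\le\tfrac34\|E_\cP(\xi)\|^2.
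\]
Repeating this along a dense sequence in $H$, we obtain successively finer partitions $\cP_n$ with $E_{\cP_n}\to0$ strongly on $H$. Any MASA of $B$ containing them all has the required property.
\end{proof}

We return to the setting of Theorem \ref{main}. Put
\[
\cG=\{av:a\in(A)_1,\ v\in\cN_M(A)\}.
\]
This set is closed under products and adjoints. Contractions of $A$ can be moved across its elements: if $g\in\cG$ and $a\in(A)_1$, then $ga=a'g$ and $ag=ga''$ for some $a',a''\in(A)_1$.

For $x\in M$ and a partition $\cP$ in $A$, define
\[
[x]_\cP=\Big(\sum_{p,q\in\cP}\|pxq\|_4^4\Big)^{1/4},\qquad [x]=\inf_\cP\,[x]_\cP .
\]

\begin{lemma}\label{semi}\mbox{}
\begin{enumerate}
\item[a.] We have $[x]=\lim_\cP[x]_\cP$, so $[\,\cdot\,]$ is a seminorm. Also $[x^*]=[x]$ and $\|E_A(x)\|_2\le\|E_\cP(x)\|_2\le[x]_\cP\le\|x\|$.
\item[b.] $[axb]_\cP\le[x]_\cP$ for $a,b\in(A)_1$, and $[gxh]\le[x]$ for $g,h\in\cG$.
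\item[c.] If $w=\sum_{p\in\cP}\pm p$ with independent uniform signs, then $[x]_\cP^4=\EE\|E_\cP(xwx^*)\|_2^2$. For $x,y\in(M)_1$ we have $|[x]_\cP^4-[y]_\cP^4|\le4\|x-y\|_1$.
\item[d.] $[x]=0$ if and only if $E_N(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sigma_x(\cP,\cP')=\sum_{p\in\cP,\,q\in\cP'}\|pxq\|_4^4$. We have
\[
\|pxq\|_4^4=\|pxqx^*p\|_2^2=\|qx^*pxq\|_2^2,
\]
and $\|h+h'\|_2^2\ge\|h\|_2^2+\|h'\|_2^2$ for positive $h,h'$. So $\Sigma_x$ decreases when either partition is refined, and $[x]^4=\inf\Sigma_x$. Together with $\|E_\cP(x)\|_2^4\le\|E_\cP(x)\|_4^4=\sum_p\|pxp\|_4^4$, this gives a.

For b, use $\|paxbq\|_4\le\|pxq\|_4$ and the fact that $\cN_M(A)$ permutes the partitions in $A$.

For c, orthogonality of the signs gives
\[
\EE\|E_\cP(xwx^*)\|_2^2=\sum_q\|E_\cP(xqx^*)\|_2^2=[x]_\cP^4.
\]
With an independent copy $w'$ of $w$, this equals $\EE\,\tau(w'xwx^*w'xwx^*)$, which implies the Lipschitz bound.

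For d, Proposition \ref{known}b and \eqref{tr} give
\[
[x]^4\le\lim_\cP\Sigma_x(\cP,\cP')=\sum_{q\in\cP'}\|E_A(xqx^*)\|_2^2=\|E_{\cP'}(x^*e_Ax)\|_{2,\Tr}^2.
\]
If $E_N(x)=0$, the right side tends to $0$ by Proposition \ref{known}c and Lemma \ref{pinch} with $B=Q=A$. Conversely, $|\tau(xv)|\le[xv]\le[x]$ for all $v\in\cN_M(A)$.
\end{proof}

Random contractions $a_1,\dots,a_m\in A$, defined on a finite probability space, will be called \emph{$\cP$-centered} if $\EE a_i=0$ for all $i$ and the tuples $(a_1p,\dots,a_mp)$, $p\in\cP$, are independent. No independence is required between $a_i$ and $a_j$.

\begin{lemma}\label{SD}
Let $m\ge1$, let $y_0,\dots,y_m\in(M)_1$, and let $a_1,\dots,a_m$ be $\cP$-centered. Put $W=y_0a_1y_1\cdots a_my_m$ and $V_i=y_1a_2y_2\cdots a_iy_i$, so that $V_1=y_1$. Then
\[
\EE\|E_\cP(W)\|_2^2\le m[y_0]_\cP+\sum_{i=1}^{m-1}\EE\|E_\cP(V_i)\|_2 .
\]
\end{lemma}

\begin{proof}
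Write $V=V_m$. For $p\in\cP$, let $V^{(p)}$ and $W^{(p)}$ be obtained by replacing every $a_i$ by $a_i(1-p)$. We have
\[
\|E_\cP(W)\|_2^2=\sum_p\tau\big(y_0a_1pVE_\cP(W)^*\big).
\]
Since $a_1p$ has mean zero and is independent of $(V^{(p)},W^{(p)})$, the variable $\tau(y_0a_1pV^{(p)}E_\cP(W^{(p)})^*)$ has mean zero. Hence $\EE\|E_\cP(W)\|_2^2=\EE(\alpha+\beta)$, where
\begin{align*}
\alpha&=\sum_p\tau\big(y_0a_1p(V-V^{(p)})E_\cP(W)^*\big),\\
\beta&=\sum_p\tau\big(y_0a_1pV^{(p)}E_\cP(W-W^{(p)})^*\big).
\end{align*}
Changing one letter at a time, and writing $W_i=y_0a_1\cdots a_iy_i$, we get
\[
V-V^{(p)}=\sum_{i=1}^{m-1}V_i\,p\,Z_{i,p},\qquad W-W^{(p)}=\sum_{i=0}^{m-1}W_i\,p\,Z_{i,p},
\]
with contractions $Z_{i,p}=a_{i+1}(y_{i+1}a_{i+2}\cdots a_my_m)^{(p)}$.

For fixed $i$ the elements $pV_ipZ_{i,p}$ have orthogonal left supports, so
\[
|\alpha|\le\sum_{i=1}^{m-1}\Big\|\sum_ppV_ipZ_{i,p}\Big\|_2\le\sum_{i=1}^{m-1}\|E_\cP(V_i)\|_2 .
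\]
Next,
\[
\beta=\sum_{i=0}^{m-1}\sum_{p,q\in\cP}\tau\big((qy_0p)(pa_1V^{(p)}q)(qZ_{i,p}^*p)(pW_i^*q)\big).
\]
Any family of contractions $(Z_p)_{p\in\cP}$ satisfies
\[
\sum_{p,q}\|pZ_pq\|_4^4\le\sum_{p,q}\|pZ_pq\|_2^2\le\sum_p\tau(p)=1 .
\]
Apply H\"older's inequality with four exponents equal to $4$, first to $\tau$ and then to the sum over $(p,q)$. This gives $|\beta|\le m[y_0]_\cP$.
\end{proof}

Let $0\le\delta\le1$. Call a tuple $(y_0,\dots,y_m)$ of contractions \emph{$\delta$-reduced} if there is a nonempty set $S\subseteq\{0,\dots,m\}$ such that
\begin{itemize}
\item $[y_i]\le\delta$ for $i\in S$, and $y_i\in\cG$ for $i\notin S$;
\item $E_A(y_iy_{i+1}\cdots y_l)=0$ whenever $1\le i\le l\le m-1$ and $\{i,\dots,l\}\cap S=\emptyset$.
\end{itemize}
A block of consecutive entries whose index set meets $S$ is again $\delta$-reduced.

\begin{lemma}\label{red}
There are functions $\varphi_0\le\varphi_1\le\cdots$ on $[0,1]$, each tending to $0$ as $\delta\to0$, such that every $\delta$-reduced tuple satisfies
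\[
\limsup_\cP\ \sup\ \EE[y_0a_1y_1\cdots a_my_m]_\cP^4\le\varphi_m(\delta).
\]
The supremum is over all $\cP$-centered families $a_1,\dots,a_m$.
\end{lemma}

\begin{proof}
Define $\psi_0(\delta)=\delta$ and $\psi_m(\delta)=\psi_{m-1}(\delta)+m\delta+m\psi_{m-1}(\delta)^{1/2}$. With the notation of Lemma \ref{SD}, we first show by induction that
\begin{equation}\label{psi}
\limsup_\cP\ \sup\ \EE\|E_\cP(W)\|_2^2\le\psi_m(\delta).
\end{equation}
For $m=0$ this follows from Lemma \ref{semi}a. Let $m\ge1$.

If $0\notin S$, then $y_0a_1=a'y_0$ with $a'\in(A)_1$, and discarding $a'$ does not decrease $\|E_\cP(W)\|_2$. The tuple $(y_0y_1,y_2,\dots,y_m)$ is $\delta$-reduced by Lemma \ref{semi}b, so the induction hypothesis applies.

If $0\in S$, use Lemma \ref{SD}. We have $\lim_\cP[y_0]_\cP\le\delta$. If $\{1,\dots,i\}$ meets $S$, then the term with $V_i$ contributes at most $\psi_{m-1}(\delta)^{1/2}$ in the limit, by induction and the Cauchy--Schwarz inequality. Otherwise $V_i\in(A)_1y_1\cdots y_i$, and
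\[
\|E_\cP(V_i)\|_2\le\|E_\cP(y_1\cdots y_i)\|_2\longrightarrow\|E_A(y_1\cdots y_i)\|_2=0.
\]
This proves \eqref{psi}.

Put $\varphi_m=\psi_{2m+1}$. If $m\notin S$, we can move $a_m$ to the right and shorten the tuple as above, using Lemma \ref{semi}b. So assume $m\in S$. Then $(y_0,\dots,y_m,y_m^*,\dots,y_0^*)$ is $\delta$-reduced. If $w$ is as in Lemma \ref{semi}c and independent of the $a_i$, then $a_1,\dots,a_m,w,a_m^*,\dots,a_1^*$ is $\cP$-centered. Since $\EE[W]_\cP^4=\EE\|E_\cP(WwW^*)\|_2^2$, the result follows from \eqref{psi}.
\end{proof}

We now describe the filtration along which $u$ will be built. In $L^\infty[0,1)$ let $z(t)=e^{2\pi it}$, and let $r_n(t)=(-1)^{t_n}$, where $t=\sum t_n2^{-n}$ is the binary expansion. For $j\ge1$ put $n_j=(j+1)!$ and
\[
D_j=W^*(r_1,\dots,r_{n_j}),\qquad\sigma_j=\prod_{n_j<n\le n_{j+1}}r_n,\qquad C_j=W^*(D_j,\sigma_j).
\]
Thus $D_j\subset C_j\subset D_{j+1}$. On $L^2[0,1)$ consider the projections
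\[
\Gamma_j=E_{C_j}-E_{D_j},\qquad\Delta_j=E_{D_{j+1}}-E_{C_j},\qquad\Gamma=\sum_j\Gamma_j .
\]
They satisfy $1=E_{D_1}+\Gamma+\sum_j\Delta_j$.

\begin{lemma}\label{circle}\mbox{}
\begin{enumerate}
\item[a.] Define $j=j(k)$ by $4^{n_j}\le|k|<4^{n_{j+1}}$. Then
\[
\|z^k-\Delta_jz^k-\Delta_{j+1}z^k\|_\infty\to0\quad\text{as }|k|\to\infty.
\]
\item[b.] $\sum_{k\in\mathbb Z}\|\Gamma z^k\|_2^s<\infty$ for every $s>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Gamma_jf=\sigma_jE_{D_j}(\sigma_jf)$ and $z^k=\prod_ne^{2\pi ikt_n2^{-n}}$. The digits are independent, so for every $k$,
\begin{equation}\label{TM}
\|\Gamma_jz^k\|_\infty\le\prod_{n_j<n\le n_{j+1}}|\sin(\pi k2^{-n})|\le\gamma_j:=(4/5)^{(j+1)n_j/2}.
\end{equation}
Here we grouped the $(j+1)n_j$ factors in consecutive pairs and used $|\sin t\sin2t|\le4/(3\sqrt3)<4/5$.

For $j=j(k)$, averaging over dyadic intervals gives
\[
\|E_{D_j}z^k\|_\infty\le2^{n_j}/|k|\le2^{-n_j},\qquad\|z^k-E_{D_{j+2}}z^k\|_\infty\le2\pi\,2^{2n_{j+1}-n_{j+2}}.
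\]
The norm in a is at most the sum of these two bounds and $\gamma_j+\gamma_{j+1}$, and so it tends to $0$.

The projection $\Gamma_j$ has rank $2^{n_j}$, so $\sum_k\|\Gamma_jz^k\|_2^2=2^{n_j}$. By \eqref{TM},
\[
\sum_k\|\Gamma_jz^k\|_2^s\le2^{n_j}\gamma_j^{s-2}=\big(2\,(4/5)^{(s-2)(j+1)/2}\big)^{n_j}.
\]
The $s$-th roots of these numbers are summable over $j$. Minkowski's inequality now gives b.
\end{proof}

An \emph{embedding} will mean a unital trace-preserving $*$-homomorphism. Given a diffuse separable abelian tracial algebra $A$, fix an identification of $A$ with $L^\infty[0,1]$ under which the trace is Lebesgue measure. Let $\theta:D_j\to A$ be an embedding. For each minimal projection $d\in D_j$, cut the set $\theta(d)\subseteq[0,1]$ at a point which divides it into a left and a right part of equal measure. Sending $d(1+\sigma_j)/2$ and $d(1-\sigma_j)/2$ to these two parts defines the \emph{median extension} of $\theta$ to $C_j$.

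\begin{lemma}\label{onto}
Let $A$ be as just described, and let $\theta:\bigcup_jD_j\to A$ be an embedding such that $\theta|_{C_j}$ is the median extension of $\theta|_{D_j}$ for all large $j$. Then $\theta$ extends to an isomorphism of $L^\infty[0,1)$ onto $A$, so $u=\theta(z)$ is a Haar generator of $A$.

Moreover, if $T$ is a bounded operator from $L^2(A)$ to a Hilbert space and $\sum_j\|T\theta\Delta_j\|_{\rm HS}<\infty$, then $\sum_k\|Tu^k\|^s<\infty$ for all $s>2$.
\end{lemma}

\begin{proof}
Being trace preserving, $\theta$ extends to a normal embedding. Let $\ell_j=\sum_d\tau(d)\operatorname{diam}\theta(d)$, where $d$ runs over the minimal projections of $D_j$ and $\operatorname{diam}$ is the essential diameter. Median cuts at least halve this sum, and further subdivision does not increase it. So $\ell_{j+1}\le\ell_j/2$ for large $j$. The generator $h(t)=t$ of $A$ satisfies $\|h-E_{\theta(D_j)}(h)\|_1\le\ell_j\to0$. Hence $\theta$ is onto.

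The operator $T\theta(1-\Gamma)=T\theta E_{D_1}+\sum_jT\theta\Delta_j$ is Hilbert--Schmidt, and
\[
\|Tu^k\|\le\|T\theta(1-\Gamma)z^k\|+\|T\|\,\|\Gamma z^k\|_2 .
\]
The first term is square summable, and Lemma \ref{circle}b applies to the second.
\end{proof}

The remaining steps are random. Let $C\subset D$ be one of the inclusions $C_j\subset D_{j+1}$ or $D_j\subset D_{j+1}$. Every minimal projection $c\in C$ is a sum of minimal projections $d_{c,l}\in D$, $l\in\mathbb Z/r$, of equal trace. Let $\theta:C\to A$ be an embedding into a diffuse abelian algebra, and let $\cP$ refine the partition $\{\theta(c)\}$. Split each $p\in\cP$ into projections $p_l\in A$, $l\in\mathbb Z/r$, of equal trace. Choose independent uniform $\omega_p\in\mathbb Z/r$ and put
\[
\theta_\omega(d_{c,l})=\sum_{p\in\cP,\ p\le\theta(c)}p_{l+\omega_p}.
\]
Each $\theta_\omega$ is an embedding of $D$ extending $\theta$. For $f\in D$, the element $\theta_\omega(f)p$ depends only on $\omega_p$ and has mean $\theta(E_Cf)p$. Consequently $\theta_\omega(f_1),\dots,\theta_\omega(f_m)$ is $\cP$-centered whenever $f_1,\dots,f_m\in(D\ominus C)_1$.

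\begin{lemma}\label{random}\mbox{}
\begin{enumerate}
\item[a.] Let $A$ and $Q$ be subalgebras of a tracial algebra $M$, with $A$ diffuse abelian, and let $x\in M$ satisfy \eqref{pin}. Then for $y\in M$ and $f\in D\ominus C$,
\[
\lim_\cP\EE\|E_Q(x\theta_\omega(f)y)\|_2^2=0.
\]
\item[b.] In the setting of Theorem \ref{main}, let $K\subset(M)_1$ be norm compact, and fix $m\ge1$, $\delta\in(0,1]$ and $\varepsilon>0$. With probability tending to $1$ along $\cP$, the inequality
\[
[y_0\theta_\omega(f_1)y_1\cdots\theta_\omega(f_m)y_m]^4\le\varphi_m(\delta)+\varepsilon
\]
holds simultaneously for all $\delta$-reduced tuples in $K^{m+1}$ and all $f_1,\dots,f_m\in(D\ominus C)_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
a. Assume $\|f\|\le1$, and put $a=\theta_\omega(f)$, $\xi=x^*e_Qx$ and $\eta=ye_Qy^*$. The vectors $E_Q(xapy)$, $p\in\cP$, are independent and have mean zero. By \eqref{tr} and the Cauchy--Schwarz inequality,
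\[
\EE\|E_Q(xay)\|_2^2=\sum_p\EE\Tr\big(a^*(p\xi p)a(p\eta p)\big)\le\|E_\cP(\xi)\|_{2,\Tr}\|\eta\|_{2,\Tr}\to0 .
\]

b. First fix the $y_i$ and the $f_i$. Let $W_\omega$ be the corresponding word, and put $F(\omega)=[W_\omega]_\cP^4\ge[W_\omega]^4$. By Lemma \ref{red}, $\limsup_\cP\EE F\le\varphi_m(\delta)$. Changing one coordinate $\omega_p$ changes $W_\omega$ by at most $2m\tau(p)$ in $\|\cdot\|_1$. By Lemma \ref{semi}c it changes $F$ by at most $8m\tau(p)$. The same bounds hold for the martingale differences obtained by revealing the coordinates one by one, so
\[
\operatorname{Var}F\le64m^2\sum_p\tau(p)^2\longrightarrow0,
\]
because $A$ is diffuse. By Chebyshev's inequality, $[W_\omega]^4\le\varphi_m(\delta)+\varepsilon/2$ with probability tending to $1$.

The admissible data $(y_0,\dots,y_m,f_1,\dots,f_m)$ form a totally bounded set in norm, on which $[W_\omega]^4$ is Lipschitz uniformly in $\omega$ and $\cP$. It therefore suffices to apply the previous paragraph to a finite net chosen inside this set.
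\end{proof}

\begin{proposition}\label{build}
Let $u_0\in A$ be a Haar unitary and let $\varepsilon>0$. There is a Haar generator $u$ of $A$ with $\|u-u_0\|<\varepsilon$ which satisfies Theorem \ref{main}\textup{(iii)}, and such that for every $0$-reduced tuple $(x_0,\dots,x_n)$,
\begin{equation}\label{redlim}
[x_0u^{k_1}x_1\cdots u^{k_n}x_n]\to0\quad\text{as}\quad\min_i|k_i|\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
Enumerate as $T_1,T_2,\dots$ the bounded operators on $L^2(A)$ given by
\[
a\mapsto E_A((x-E_N(x))ay)=E_A(xay)-E_A(E_N(x)aE_N(y)),\qquad x,y\in X.
\]
The elements $x-E_N(x)$ satisfy \eqref{pin} with $Q=A$, by Proposition \ref{known}c and Lemma \ref{pinch}. For each $n$, choose a countable $\|\cdot\|_2$-dense subset of the set of $0$-reduced $(n+1)$-tuples. Let $F_1\subset F_2\subset\cdots$ be finite subsets of $(M)_1$ whose union contains all entries of the chosen tuples.

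Fix $j_0$ with $4\pi2^{-n_{j_0}}<\varepsilon$. On $D_{j_0}$, let $\theta$ be the restriction of the embedding of $L^\infty[0,1)$ which sends $z$ to $u_0$. Suppose $\theta$ is defined on $D_j$, and take its median extension to $C_j$. Let $K_j$ be the norm compact set of products of at most $2j$ elements of $F_j\cup\theta((C_j)_1)$. By Lemma \ref{random} we can extend $\theta$ to $D_{j+1}$ so that, with $L_j=\theta((D_{j+1}\ominus C_j)_1)$:
\begin{enumerate}
\item[$(\mathrm A_j)$] $\|T_i\theta\Delta_j\|_{\rm HS}\le2^{-j}$ for $i\le j$.
\item[$(\mathrm B_j)$] $[y_0a_1y_1\cdots a_my_m]^4\le\varphi_m(\delta)+1/j$ whenever $1\le m\le j$, $\delta\in\{1,\frac12,\dots,\frac1j\}$, the tuple $(y_0,\dots,y_m)\in K_j^{m+1}$ is $\delta$-reduced, and $a_1,\dots,a_m\in L_j$.
\end{enumerate}
Indeed, these conditions involve finitely many events, each of probability tending to $1$. For $(\mathrm A_j)$, apply Lemma \ref{random}a to an orthonormal basis of $D_{j+1}\ominus C_j$.

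By Lemma \ref{onto}, $u=\theta(z)$ is a Haar generator of $A$ satisfying (iii). Also $\|u-u_0\|\le2\|z-E_{D_{j_0}}z\|_\infty<\varepsilon$.

\emph{Claim: for every $0$-reduced tuple, $[x_0a_1x_1\cdots a_nx_n]\to0$ as $\min_ij_i\to\infty$, uniformly over $a_i\in L_{j_i}$.}

By Lemma \ref{semi}c it is enough to treat tuples with entries in $\bigcup F_j$. We use induction on $n$, the case $n=0$ being the statement $[x_0]=0$. Let $S$ be the index set attached to the tuple, and fix $\delta$ with $1/\delta\in\mathbb N$. Choose $J\ge\max(j_0,n,1/\delta)$ with all $x_i\in F_J$. By induction we can also arrange that, once $\min j_i\ge J$, every proper subword $x_ia_{i+1}\cdots a_lx_l$ whose index set $\{i,\dots,l\}$ meets $S$ has seminorm at most $\delta$.

Assume $\min j_i\ge J$ and put $j=\max j_i$. Cut the word at those letters $a_i$ for which $j_i=j$. It takes the form
\[
y_0b_1y_1\cdots b_my_m,\qquad 1\le m\le n,\quad b_1,\dots,b_m\in L_j .
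\]
The other letters $a_i$ belong to $\theta((C_j)_1)$, so all the pieces $y_0,\dots,y_m$ belong to $K_j$. A piece whose index set meets $S$ has seminorm at most $\delta$, and there is at least one such piece. The remaining pieces belong to $\cG$. A product of consecutive pieces of this second kind, not involving $y_0$ or $y_m$, lies in $(A)_1x_i\cdots x_l$ for some $\{i,\dots,l\}\subseteq\{1,\dots,n-1\}\setminus S$. It is therefore annihilated by $E_A$.

Thus $(y_0,\dots,y_m)$ is $\delta$-reduced, and $(\mathrm B_j)$ gives
\[
[x_0a_1\cdots a_nx_n]^4\le\varphi_n(\delta)+1/j\le\varphi_n(\delta)+\delta .
\]
Letting $\delta\to0$ proves the Claim.

By Lemma \ref{circle}a, the norm distance from $u^k$ to $2L_{j(k)}+2L_{j(k)+1}$ tends to $0$ as $|k|\to\infty$. Expanding the product in \eqref{redlim} accordingly and applying the Claim to its $2^n$ terms finishes the proof.
\end{proof}

It remains to remove the condition on products of normalizing elements.

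\begin{proposition}\label{words}
Let $u$ be as in Proposition \ref{build}. Let $\emptyset\ne S\subseteq\{0,\dots,n\}$, with $x_i\in(M\ominus N)_1$ for $i\in S$ and $x_i\in\cG$ for $i\notin S$. Then $[x_0u^{k_1}x_1\cdots u^{k_n}x_n]\to0$ along every sequence of $k\in\mathbb Z^n$ such that
\begin{equation}\label{gap}
|k_{i+1}+\dots+k_l|\to\infty\quad\text{for any two successive elements $i<l$ of $S$.}
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=0$ is Lemma \ref{semi}d. It suffices to show that every subsequence has a further subsequence with limit $0$. So we may assume that each $k_i$ is either constant or tends to infinity in absolute value. Note that $M\ominus N$ is invariant under multiplication by $\cG$ on either side.

\emph{Case I: some $k_i$ is constant.} By \eqref{gap}, the indices $i-1$ and $i$ are not both in $S$. Regard $x_{i-1}u^{k_i}x_i$ as a single letter. It belongs to $(M\ominus N)_1$ if one of the two indices is in $S$, and to $\cG$ otherwise. The sums in \eqref{gap} change at most by a constant, so the induction hypothesis applies.

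\emph{Case II: $\min|k_i|\to\infty$.} If $v\in\cN_M(A)$, then $e=E_A(v)v^*$ commutes with $A$ and so lies in $A$. Applying $E_A$ gives $e=E_A(v)E_A(v)^*=ee^*$, so $e$ is a projection. Hence for each $g\in\cG$ there is a projection $e\in A$ with $eg\in A$ and $E_A((1-e)g)=0$.

Consider the intervals $I=\{i,\dots,l\}\subseteq\{1,\dots,n-1\}\setminus S$, and put $g_I=x_i\cdots x_l$. For one such interval, split $x_i=ex_i+(1-e)x_i$, where $e$ is the projection attached to $g_I$. In each of the two resulting words, either $g_I\in A$ or $E_A(g_I)=0$. This alternative persists when letters are multiplied by further projections of $A$. Treating the intervals in turn, we write our word as a finite sum, with letters independent of $k$, of words in which the alternative holds for every $I$. Consider one of these words.

If $E_A(g_I)=0$ for all $I$, its tuple is $0$-reduced and \eqref{redlim} applies. Otherwise $g_I\in A$ for some $I=\{i,\dots,l\}$. Then $x_iu^{k_{i+1}}\cdots u^{k_l}x_l\in Ag_I\subseteq A$ commutes with $u$, so
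\[
u^{k_i}(x_iu^{k_{i+1}}\cdots x_l)u^{k_{l+1}}x_{l+1}=u^{k_i+k_{l+1}}(x_iu^{k_{i+1}}\cdots x_l)x_{l+1}.
\]
Regard $x_lx_{l+1}$ as one letter, of the same kind as $x_{l+1}$. The word is now shorter. Since $I\cap S=\emptyset$, the sums in \eqref{gap} are unchanged, and the induction hypothesis applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ from Proposition \ref{build}, which gives (iii) and the density statement. Write $x_i=E_N(x_i)+(x_i-E_N(x_i))$ and expand. Then $R_k^u(x_0,\dots,x_n)$ is a sum, over nonempty $S\subseteq\{0,\dots,n\}$, of terms $E_A(y_0u^{k_1}\cdots u^{k_n}y_n)$, where $y_i=x_i-E_N(x_i)$ for $i\in S$ and $y_i=E_N(x_i)$ for $i\notin S$.

By the Kaplansky density theorem, each $E_N(x_i)$ is a bounded $\|\cdot\|_2$-limit of linear combinations of elements of $\cN_M(A)$. The resulting errors are small in $\|\cdot\|_2$ uniformly in $k$. After scaling, we may therefore assume that $y_i\in\cG$ for $i\notin S$ and $y_i\in(M\ominus N)_1$ for $i\in S$. Since $\|E_A(\cdot)\|_2\le[\,\cdot\,]$, Proposition \ref{words} shows that the term tends to $0$ whenever \eqref{gap} holds.

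Under the hypothesis of (i), \eqref{gap} holds for every $S$. In (ii), the second term in the definition of $R_k^u$ vanishes, and only sets $S\supseteq\{1,\dots,n-1\}$ contribute. Successive elements of such a set are adjacent, so \eqref{gap} follows from $\min|k_i|\to\infty$.
\end{proof}

\section{Applications}

We begin with singular MASAs.

\begin{corollary}\label{sing}
For a MASA $A$ in a separable II$_1$ factor $M$, the following are equivalent.
\begin{enumerate}
\item $A$ is singular.
\item $A$ has the AHP.
\item There is a Haar generator $u$ of $A$ such that for all $n\ge1$ and $x_i\in M$,
\[
\|E_A(x_0u^{k_1}x_1\cdots u^{k_n}x_n)-E_A(x_0)\cdots E_A(x_n)u^{k_1+\dots+k_n}\|_2\to0
\]
as $\min_{i\le j}|k_i+\dots+k_j|\to\infty$.
\end{enumerate}
In this case $u$ can also be chosen so that for all $n\ge1$ and $x_i\in M\ominus A$,
\[
\big\|E_A\big((u^{t_0}x_0u^{-t_0})\cdots(u^{t_n}x_nu^{-t_n})\big)\big\|_2\to0\quad\text{as}\quad\min_i|t_i-t_{i-1}|\to\infty .
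\]
That is, the iterates of $\operatorname{Ad}u$ are asymptotically free over $A$.
\end{corollary}

\begin{proof}
Theorem \ref{main} with $N=A$ shows that (1) implies (3). With $k_i=t_i-t_{i-1}$ it also gives the last assertion. Clearly (3) implies (2). Assume (2) and let $v\in\cN_M(A)$. Then $\|E_A(vu^kv^*)\|_2=1$ for all $k$, so $\|E_A(v)E_A(v)^*\|_2=1$. This forces $\|E_A(v)\|_2=1$, that is, $v\in A$.
\end{proof}

Next we turn to arbitrary subalgebras.

\begin{theorem}\label{general}
Let $B,Q$ be von Neumann subalgebras of a separable tracial von Neumann algebra $M$, with $B$ diffuse. Let $X\subset\cW(B,Q)$ and $Y\subset M$ be countable.
\begin{enumerate}
\item[a.] There is a Haar unitary $u$ generating a MASA of $B$ such that
\[
\lim_{|k|\to\infty}\|E_Q(xu^ky)\|_2=0\quad\text{for all }x\in\cW(B,Q),\ y\in M,
\]
and $\sum_k\|E_Q(xu^ky)\|_2^s<\infty$ for all $x\in X$, $y\in Y$ and $s>2$.
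\item[b.] There is a Haar unitary $v\in B$ with $\sum_k\|E_Q(xv^ky)\|_2^2<\infty$ for all $x\in X$ and $y\in Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X$ and $Y$ are $\|\cdot\|_2$-dense in $\cW(B,Q)$ and $M$ respectively. Let $A$ be the MASA of $B$ given by Lemma \ref{pinch}. It is diffuse because $B$ is. Enumerate as $T_i:L^2(A)\to L^2(Q)$ the operators $a\mapsto E_Q(xay)$, $x\in X$, $y\in Y$. Start from any embedding $\theta:D_1\to A$.

For a, alternate median extensions with extensions from $C_j$ to $D_{j+1}$ which satisfy $\|T_i\theta\Delta_j\|_{\rm HS}\le2^{-j}$ for $i\le j$. These exist by Lemma \ref{random}a. Lemma \ref{onto} gives a Haar generator $u$ of $A$ with the stated summability. The limit for general $x,y$ follows from
\[
\|E_Q(xu^ky)-E_Q(x'u^ky')\|_2\le\|x-x'\|_2\|y\|+\|x'\|\,\|y-y'\|_2,
\]
on choosing first $x'\in X$ and then $y'\in Y$.

For b, omit the median steps. Use Lemma \ref{random}a to extend directly from $D_j$ to $D_{j+1}$, with $\|T_i\theta(E_{D_{j+1}}-E_{D_j})\|_{\rm HS}\le2^{-j}$ for $i\le j$. Then every $T_i\theta$ is Hilbert--Schmidt, and we take $v=\theta(z)$.
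\end{proof}

\begin{corollary}\label{fgs}
Let $B\subseteq N\subseteq M$ be separable tracial von Neumann algebras, with $B$ diffuse. The following are equivalent.
\begin{enumerate}
\item $N$ contains every $x\in M$ such that $Bx\subseteq\sum_{i=1}^nx_iB$ for some $x_1,\dots,x_n\in M$.
\item The triple has the relative WAHP.
\item The triple has the relative AHP.
\end{enumerate}
The unitary in \textup{(3)} can be taken to be a Haar generator of a MASA of $B$.
\end{corollary}

\begin{proof}
The equivalence of (1) and (2) is \cite[Theorem 3.1]{FGS}, and (3) clearly implies (2). Under (2) we have $M\ominus N\subseteq\cW(B,B)$. Since $R_k^u(x,y)=E_B((x-E_N(x))u^ky)$, Theorem \ref{general}a gives (3).
\end{proof}

By \cite[Theorem 2.1 and Corollary 2.3]{Po2}, $B\not\prec_MQ$ holds exactly when for every finite $F\subset M$ and $\varepsilon>0$ some $w\in\cU(B)$ satisfies $\|E_Q(xwy)\|_2<\varepsilon$ for all $x,y\in F$. When $B$ is an irreducible subfactor, the implication (1)$\Rightarrow$(3) below is contained in \cite[Theorem 1.1]{Po4}.

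\begin{corollary}\label{popa}
For von Neumann subalgebras $B,Q$ of a separable tracial von Neumann algebra $M$, the following are equivalent.
\begin{enumerate}
\item $B\not\prec_MQ$.
\item Some $u\in\cU(B)$ satisfies $\lim_{|k|\to\infty}\|E_Q(xu^ky)\|_2=0$ for all $x,y\in M$.
\item There is a diffuse abelian $D\subseteq B$ such that the $D$--$Q$ bimodule $L^2(M)$ embeds in a multiple of the coarse bimodule $L^2(D)\otimes L^2(Q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). Then $\cW(B,Q)=M$, and $B$ is diffuse, since a finite-dimensional summand would intertwine into $Q$. Apply Theorem \ref{general}b with $Y$ dense and $X=Y^*$, and put $D=W^*(v)$. For $y\in Y$, the map $T(a)=E_Q(y^*ay)$ is Hilbert--Schmidt on $L^2(D)$. So the positive functional
\[
a\otimes b^{\rm op}\mapsto\langle ayb,y\rangle=\tau(T(a)b)
\]
is $\|\cdot\|_2$-bounded on the algebraic tensor product, and it extends to a normal positive functional on $D\bar\otimes Q^{\rm op}$. Hence $\overline{DyQ}$ embeds in the coarse bimodule. These subbimodules have dense span, which gives (3).

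Assume (3), and let $u\in D$ be a Haar unitary. For $x,y\in M$, the functional $a\otimes b^{\rm op}\mapsto\tau(xayb)$ is normal on $D\bar\otimes Q^{\rm op}$. It is thus a norm limit of finite sums of normal product functionals. Since $u^k\to0$ weakly,
\[
\|E_Q(xu^ky)\|_1=\sup_{b\in(Q)_1}|\tau(xu^kyb)|\to0 .
\]
The sequence is bounded in operator norm, so (2) follows. Finally, (2) implies (1) by the criterion recalled above.
\end{proof}

We finish with two examples which mark the limits of Theorem \ref{main}.

\begin{proposition}\label{sharp}\mbox{}
\begin{enumerate}
\item[a.] There is a singular MASA $A$ in a separable II$_1$ factor $M$ such that $\sum_k\|E_A(xu^kx^*)\|_2^2=\infty$ for every Haar generator $u$ of $A$ and every nonzero $x\in M\ominus A$. So Theorem \ref{main}\textup{(iii)} fails for $s=2$.
\item[b.] There is a singular MASA in a nonseparable II$_1$ factor which does not have the AHP.
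\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_0$ be a singular MASA in a separable II$_1$ factor $M_0$.

a. Let $A\subset M$ be the tensor product of countably many copies of $A_0\subset M_0$. The normalizing algebra of such a product is the product of the normalizing algebras \cite{Ch}, so $A$ is singular. Let $w_n$ be a unitary of trace zero in the $n$-th copy of $A_0$. The $w_n$ are orthonormal and $\|xw_n-w_nx\|_2\to0$. Therefore
\[
\|E_A(xw_nx^*)\|_2\to\|E_A(xx^*)\|_2>0 .
\]
So $a\mapsto E_A(xax^*)$ is not Hilbert--Schmidt on $L^2(A)$. The assertion follows, since the powers of a Haar generator form an orthonormal basis.

b. By \cite{SSWW} and \cite[Remark 3.9]{SS1}, the ultrapower $A_0^\omega$ is a singular MASA in $M_0^\omega$. Any unitary $u\in A_0^\omega$ is represented by unitaries $u_n\in A_0$ of finite spectrum. Split each minimal spectral projection of $u_n$ into two projections of $A_0$ with equal trace, and let $x_n\in\cU(M_0)$ exchange the two halves of each. Then $x_n$ commutes with $u_n$ and $E_{A_0}(x_n)=0$. The unitary $x=(x_n)$ satisfies $E_{A_0^\omega}(x)=0$, while $E_{A_0^\omega}(xu^kx^*)=u^k$ for all $k$.
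\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item If $N\ne M$, the condition in Theorem \ref{main}(i) cannot be weakened to $\min|k_i|\to\infty$. Indeed, $R^u_{(k,-k)}(x,1,x^*)=E_A(xx^*)$ for $x\in M\ominus N$.
\item For a general diffuse subalgebra $B$ we have proved only first-order statements. We do not know whether the conditions of Corollary \ref{fgs} imply the relative AHP of all orders.
\end{enumerate}
\end{remark}

\end{document}
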